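\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\herm}{^{\mathsf H}}
\newcommand{\nc}{n_{\mathrm c}}
\newcommand{\nd}{n_{\mathrm d}}
\newcommand{\np}{n_{\mathrm p}}
\newcommand{\rd}{\rho_{\mathrm d}}
\newcommand{\rp}{\rho_{\mathrm p}}
\newcommand{\muH}{\mu_{\mathrm H}}
\newcommand{\sH}{\sigma_{\mathrm H}}
\newcommand{\se}{\sigma_{\mathrm e}}
\newcommand{\eub}{\epsilon_{\mathrm{ub}}}
\newcommand{\Wt}{\widetilde{\bm W}}
\newcommand{\Wb}{\overline{\bm W}}
\newcommand{\Hh}{\widehat H}

\begin{document}
\title{Short Packets over Rician Block-Fading Channels:\\
A Proof of the Noncoherent Bound by the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\"Ostman, Durisi, Str\"om, Co\c{s}kun, and Liva bounded the maximum coding rate of the Rician block-fading channel at finite blocklength, when neither terminal knows the fading. Their noncoherent achievability bound contains an integral of two Bessel functions, which they derive from the output density of an auxiliary fading channel. We prove the same bound, with the same constants and for all parameter values, without computing any density. The binomial theorem expands the relevant expectation into a double series, and Euler's integral for the factorial splits this series into the two Bessel functions. The converse bound and the two pilot-assisted bounds then follow in a few lines each. One of the pilot-assisted bounds needs a correction, which we supply together with a counterexample to the original wording. All proofs are self-contained.
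\end{abstract}

\section{Introduction}
A short packet sees only a few realizations of a fading channel and leaves little room for learning them. The natural benchmark in this regime is the maximum coding rate $R^*$ at a given blocklength and error probability. For the Rician block-fading channel without prior channel state information, \"Ostman \emph{et al.}~\cite{ODSCL} gave an achievability bound on $R^*$ for noncoherent transmission, two achievability bounds for pilot-assisted transmission (PAT), and a converse bound.

The central result among these is the noncoherent bound~\cite[Th.~2]{ODSCL}. The random variable that appears in it also defines the converse and one of the PAT bounds. The purpose of this paper is to give a simpler proof of that result and, with it, of the other three.

\subsection{Prior Art}
\paragraph*{General bounds}
The achievability results in~\cite{ODSCL} rest on the random-coding union bound with parameter $s$ (RCUs)~\cite{MG}, a relaxation of a bound in~\cite{PPV}. The converse is obtained from the min-max converse~\cite{PPV} and the Neyman--Pearson lemma, and is then relaxed to a bound of Verd\'u--Han type~\cite{VH}.

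\paragraph*{Noncoherent block fading}
The channel-specific work is to evaluate the information density for inputs that are uniform on a sphere. For Rayleigh fading, this is done through the induced output density~\cite{YDKP,DKOPY,LKD,QK}. The Rician case with $s=1$ appears in~\cite{ODS}, where the output density is stated without proof. The only proof of the general case that we know is the one in~\cite{ODSCL}, to which the later work~\cite{CLOD} refers. It has four stages:
\begin{enumerate}
\item The output density for a fixed fading coefficient is derived from the noncentral chi-squared density and the surface area of a sphere.
\item This density is averaged against the density of the Rician power gain.
\item The $s$th power of the channel law, a Gaussian density with a rank-one perturbed covariance matrix, is rewritten as a multiple of the law of a second Rician channel, to which stages 1 and 2 are applied.
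\item Unitary invariance gives the law of the information density.
\end{enumerate}

\paragraph*{Classical ingredients}
Correlation receivers for Gaussian fading are classical~\cite{Kailath}; for the present channel, see~\cite{CLOD}. The moments of a coordinate of a uniform unit vector can be found in~\cite[Sec.~1.4]{Rudin}. Spherical averages of exponentials of linear and quadratic functions are the normalizing constants of the von Mises--Fisher and Fisher--Bingham distributions~\cite{MJ,KW}. The double series below is a Humbert function~\cite[Sec.~5.7]{Erdelyi}. None of these ingredients is new, and we prove what we use.

\subsection{Contributions}
We replace stages 1--3 by a single power-series calculation (Lemma~\ref{lem:sphere}). The observation behind it is that an achievability proof may use any decoding score, so the score need never be identified with a density. We use the squared modulus of an affine function of one correlation. For a competing codeword, the moments of this score are given by the binomial theorem, and summing them produces the Bessel integral of~\cite{ODSCL} directly. The noncentral chi-squared and Rician densities, the area of the sphere, the covariance determinant, and the second channel all disappear. We keep the random-coding step and the use of unitary invariance.

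The same calculation yields the remaining bounds. For the converse we use the usual threshold argument~\cite{VH,PPV}, which needs no optimal test. Our Theorems~\ref{thm:nc}, \ref{thm:ml}, and~\ref{thm:conv} are the theorems with the same numbers in~\cite{ODSCL}, and Theorem~\ref{thm:snn} is a corrected form of \cite[Th.~3]{ODSCL}. Theorem numbers and the correction refer to the December 2017 arXiv version; we have not checked whether the journal version differs. We do not revisit the error-exponent relaxations or the numerical comparisons in~\cite{ODSCL}.

\paragraph*{Notation}
Vectors are bold, $\bm e_1$ is the first standard basis vector, and $(\cdot)^*$ and $(\cdot)\herm$ denote the conjugate and the conjugate transpose. We write $[x]^+=\max\{x,0\}$, and $\log$ is the natural logarithm, with $\log 0=-\infty$. A \emph{uniform unit vector} is uniformly distributed on the unit sphere of $\C^n$. With $I_\nu$ the modified Bessel function of the first kind, we set
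\begin{equation}\label{eq:phi}
\phi_n(t)=\sum_{j\ge0}\frac{\Gamma(n)\,t^{2j}}{j!\,\Gamma(n+j)}=\Gamma(n)\frac{I_{n-1}(2t)}{t^{n-1}} .
\end{equation}
The second equality is the series definition of $I_{n-1}$. Such ratios are extended to $t=0$ by continuity.

\section{System Model}
A packet occupies $\ell$ coherence blocks of $\nc$ channel uses each. The output in block $k$ is
\begin{equation}\label{eq:channel}
\bm Y_k=H_k\bm x_k+\bm Z_k,\qquad k=1,\dots,\ell,
\end{equation}
where all $H_k\sim\CN(\muH,\sH^2)$ and $\bm Z_k\sim\CN(\bm 0,\mathbf I_{\nc})$ are independent. For a Rician factor $\kappa\ge0$ one has $\muH=\sqrt{\kappa/(1+\kappa)}$ and $\sH^2=1/(1+\kappa)$. The proofs allow any $\muH\in\C$ and $\sH>0$.

An $(\ell,\nc,M,\epsilon,\rho)$-code has $M$ equiprobable codewords, each satisfying $\|\bm x_k\|^2=\nc\rho>0$ in every block, and a decoder whose average error probability is at most $\epsilon$. The decoder sees only $\bm Y_1,\dots,\bm Y_\ell$. The maximum coding rate $R^*$ is the supremum of $(\log_2M)/(\ell\nc)$ over all such codes.

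\section{Finite-Blocklength Bounds on $R^*$}
We state the bounds in this section and prove them in the Appendix. Throughout, $n$ is the number of data symbols in one block, $P$ is their total energy, and $\bm W_1,\dots,\bm W_\ell$ are independent $\CN(\bm 0,\mathbf I_n)$ vectors.

\subsection{Achievability Bounds on $R^*$: Preliminaries}
In every scheme below, the data symbols of block $k$ are $\sqrt P\bm u_k$ for a unit vector $\bm u_k\in\C^n$, and the receiver computes a statistic $V_k$ from $\bm Y_k$. It selects a codeword that maximizes $\sum_k d(\bm u_k,V_k)$, where the \emph{score} $d$ is a continuous real function. With $\bm U$ a uniform unit vector and $s>0$, let
\begin{equation}\label{eq:is}
i_s(\bm u,v)=s\,d(\bm u,v)-\log\E\bigl[e^{s\,d(\bm U,v)}\bigr].
\end{equation}
For a family of random variables $L=\{L_k^s\}$, define\footnote{The value $s=0$ is also allowed in~\cite{ODSCL}. It gives $i_0=0$ and the trivial bound, so omitting it does not change the infimum.}
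\begin{equation}\label{eq:eub}
\eub(M;L)=\inf_{s>0}\E\Biggl[\exp\Biggl(-\biggl[\sum_{k=1}^{\ell}L_k^s-\log(M-1)\biggr]^+\Biggr)\Biggr].
\end{equation}

\begin{thm}[RCUs bound~\cite{MG}]\label{thm:rcus}
Let $\bm U_1,\dots,\bm U_\ell$ be independent uniform unit vectors, let $V_1,\dots,V_\ell$ be the statistics they induce, and let $L_k^s=i_s(\bm U_k,V_k)$. For every $M$, some code with $M$ codewords has average error probability at most $\eub(M;L)$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:rcus}.
\end{IEEEproof}

\subsection{Noncoherent Achievability Bound on $R^*$}
Given parameters $(n,P,\mu,\sigma^2)$, let $\Wt_k$ be the vector $\bm W_k$ with its first entry $W_{k,1}$ replaced by $\mu\sqrt P+\sqrt{1+\sigma^2P}\,W_{k,1}$. Define
\begin{align}
S_k^s={}&(n-2)\log s-\log\frac{1+\sigma^2P}{\sigma^2}-\log\Gamma(n)\notag\\
&-s\bigl(\|\bm W_k\|^2-\|\Wt_k\|^2\bigr)+\frac{s|\mu|^2}{\sigma^2}-\log J_s\bigl(\|\Wt_k\|\bigr),\label{eq:S}
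\end{align}
where
\begin{equation}\label{eq:J}
J_s(\xi)=\int_0^\infty\frac{e^{-s(P+\sigma^{-2})z}}{(\xi\sqrt{Pz})^{n-1}}\,
I_{n-1}\bigl(2s\xi\sqrt{Pz}\bigr)\,I_0\bigl(2s\sigma^{-2}|\mu|\sqrt z\bigr)\,\mathrm dz .
\end{equation}

\begin{thm}[Noncoherent achievability bound]\label{thm:nc}
Let $S_k^s$ be given by~\eqref{eq:S} with $(n,P,\mu,\sigma^2)=(\nc,\nc\rho,\muH,\sH^2)$. Then
\begin{equation}\label{eq:ach}
R^*\ge\max\Bigl\{\frac{\log_2M}{\ell\nc}:\ \eub(M;S)\le\epsilon\Bigr\}.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:nc}.
\end{IEEEproof}

\subsection{Pilot-Assisted Nearest-Neighbor Achievability Bound on $R^*$}\label{sec:snn}
Now let each block carry a fixed vector $\bm x^{(\mathrm p)}$ of $\np$ pilots of power $\rp$, followed by $\nd=\nc-\np\ge1$ data symbols of power $\rd$, where $\np\rp+\nd\rd=\nc\rho$. Thus $n=\nd$ and $P=\nd\rd$. If $\np\rp>0$, the pilot outputs $\bm Y_k^{(\mathrm p)}$ give the estimate
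\[
\Hh_k=\frac{(\bm x^{(\mathrm p)})\herm\bm Y_k^{(\mathrm p)}}{\np\rp}=H_k+\se\Delta_k,\qquad \se^2=\frac1{\np\rp}.
\]
Here $\Delta_k\sim\CN(0,1)$ is independent of $H_k$ and of the noise on the data symbols. The scaled nearest-neighbor decoder minimizes $\sum_k\|\bm Y_k^{(\mathrm d)}-\Hh_k\sqrt P\bm u_k\|^2$, where $\bm Y_k^{(\mathrm d)}$ collects the data outputs.

\begin{thm}[PAT nearest-neighbor achievability bound]\label{thm:snn}
Assume $\np\rp>0$. Take $\{\bm W_k\}$ independent of $\{(H_k,\Hh_k)\}$, set $\Wb_k=H_k\sqrt P\bm e_1+\bm W_k$, and let
\begin{equation}\label{eq:T}
T_k^s=s\Bigl(\|\Wb_k\|^2-\|\Wb_k-\Hh_k\sqrt P\bm e_1\|^2+P|\Hh_k|^2\Bigr)
-\log\phi_n\bigl(s\sqrt P\,|\Hh_k|\,\|\Wb_k\|\bigr).
\end{equation}
Then~\eqref{eq:ach} holds with $T$ in place of $S$, and it is achieved with scaled nearest-neighbor decoding.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:snn}.
\end{IEEEproof}

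In \cite[Th.~3]{ODSCL}, the residual $\Wb_k-\Hh_k\sqrt P\bm e_1$ in~\eqref{eq:T} is replaced by $\bm W_k$ with its first entry multiplied by $\sqrt{1+P\se^2}$. This vector has the correct marginal law, but not the correct joint law with $(\Wb_k,\Hh_k)$. Appendix~\ref{app:counter} shows that the bound, read literally in that form, is false.

\subsection{Pilot-Assisted Maximum Likelihood Achievability Bound on $R^*$}
By Gaussian conditioning, the law of $H_k$ given $\Hh_k=\hat h$ is $\CN(\mu_{\mathrm p}(\hat h),\sigma_{\mathrm p}^2)$, where
\[
\mu_{\mathrm p}(\hat h)=\frac{\sH^2\hat h+\se^2\muH}{\sH^2+\se^2},\qquad
\sigma_{\mathrm p}^2=\frac{\sH^2\se^2}{\sH^2+\se^2}.
\]
If $\np\rp=0$, there is no estimate, and we take $\mu_{\mathrm p}=\muH$ and $\sigma_{\mathrm p}=\sH$.

\begin{thm}[PAT maximum likelihood achievability bound]\label{thm:ml}
Let $\bar S_k^s$ be given by~\eqref{eq:S} with $(n,P,\mu,\sigma^2)=(\nd,\nd\rd,\mu_{\mathrm p}(\Hh_k),\sigma_{\mathrm p}^2)$, where $\{\Hh_k\}$ is independent of $\{\bm W_k\}$. Then~\eqref{eq:ach} holds with $\bar S$ in place of $S$.
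\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:ml}.
\end{IEEEproof}

\subsection{A Converse Bound on $R^*$}
\begin{thm}[Converse bound]\label{thm:conv}
With $S_k^s$ as in Theorem~\ref{thm:nc},\footnote{The factor $\log2$ converts bits to nats. It is left implicit in~\cite{ODSCL}.}
\begin{equation}\label{eq:conv}
R^*\log2\le\inf_{\lambda\ge0}\frac1{\ell\nc}\Biggl(\lambda-\log\biggl[\Pr\biggl\{\sum_{k=1}^\ell S_k^1\le\lambda\biggr\}-\epsilon\biggr]^+\Biggr).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\section{Conclusion}
The noncoherent bound of~\cite{ODSCL} follows from Markov's inequality, the moments of one coordinate of a uniform unit vector, and the binomial theorem. The converse and the pilot-assisted bounds need no further special-function calculation beyond one use of the same moments. The proof also expresses the integral~\eqref{eq:J} through the series~\eqref{eq:series}, whose terms are explicit and nonnegative.

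\appendix
\subsection{Auxiliary Lemma}\label{app:lemma}
\begin{lem}\label{lem:sphere}
Let $U$ be the first entry of a uniform unit vector $\bm U\in\C^n$. For integers $j,r\ge0$,
\begin{equation}\label{eq:mom}
\E\bigl[U^j(U^*)^r\bigr]=0\quad(j\ne r),\qquad
\E\bigl[|U|^{2j}\bigr]=\frac{j!\,\Gamma(n)}{\Gamma(n+j)} .
\end{equation}
Consequently, for $\alpha,\beta\in\C$ and $\gamma>0$,
\begin{equation}\label{eq:key}
\E\bigl[e^{|\alpha U+\beta|^2/\gamma}\bigr]
=\gamma\int_0^\infty e^{-\gamma z}\,\phi_n\bigl(|\alpha|\sqrt z\bigr)\,\phi_1\bigl(|\beta|\sqrt z\bigr)\,\mathrm dz .
\end{equation}
\end{lem}
\begin{IEEEproof}
The mixed moments vanish because $e^{\mathrm i\theta}U$ has the same law as $U$. Next, write $\bm G\sim\CN(\bm0,\mathbf I_n)$ as $\|\bm G\|\bm U$ with independent factors. Then $\E[|G_1|^{2j}]=\E[\|\bm G\|^{2j}]\,\E[|U|^{2j}]$. Since $|G_1|^2$ is a unit exponential variable and $\|\bm G\|^2$ is a sum of $n$ independent ones, their $j$th moments are $j!$ and $\Gamma(n+j)/\Gamma(n)$. This proves~\eqref{eq:mom}.

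Expand the exponential, and apply the binomial theorem to $(\alpha U+\beta)^N$ and its conjugate. By~\eqref{eq:mom}, only the diagonal terms survive:
\begin{align}
\E\bigl[e^{|\alpha U+\beta|^2/\gamma}\bigr]
&=\sum_{N\ge0}\frac1{N!\,\gamma^N}\sum_{j+r=N}\binom Nj^2\frac{j!\,\Gamma(n)}{\Gamma(n+j)}\,|\alpha|^{2j}|\beta|^{2r}\notag\\
&=\sum_{j,r\ge0}\frac{(j+r)!}{\gamma^{j+r}}\cdot\frac{\Gamma(n)|\alpha|^{2j}}{j!\,\Gamma(n+j)}\cdot\frac{|\beta|^{2r}}{(r!)^2}.\label{eq:series}
\end{align}
Substitute $(j+r)!/\gamma^{j+r}=\gamma\int_0^\infty e^{-\gamma z}z^jz^r\,\mathrm dz$. The sums over $j$ and $r$ separate, and by~\eqref{eq:phi} they are the two factors in~\eqref{eq:key}. All interchanges involve nonnegative terms.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:rcus}}\label{app:rcus}
We include the standard argument. Draw the $M\ell$ unit vectors of the codebook independently and uniformly, and condition on the transmitted $\{\bm U_k\}$ and on $\{V_k\}$. By Markov's inequality and the independence of its $\ell$ blocks, any other codeword scores at least as much as the transmitted one with probability at most $e^{-\sum_kL_k^s}$. The conditional error probability is therefore at most $\min\{1,(M-1)e^{-\sum_kL_k^s}\}$, which is the integrand in~\eqref{eq:eub}. Take the expectation, and then the infimum over $s$, on which the decoder does not depend. Some codebook is at least as good as the average.

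\subsection{Proof of Theorem~\ref{thm:nc}}\label{app:nc}
Consider one block $\bm Y=H\sqrt P\bm u+\bm Z$ with $H\sim\CN(\mu,\sigma^2)$. Put $a=P+\sigma^{-2}$, and use the statistic $V=\bm Y$ and the score
\begin{equation}\label{eq:score}
d(\bm u,\bm y)=\frac1a\Bigl|\sqrt P\,\bm u\herm\bm y+\frac{\mu}{\sigma^2}\Bigr|^2 .
\end{equation}
Since the blocks are independent, Theorem~\ref{thm:rcus} reduces our task to the following claim:
\begin{equation}\label{eq:claim}
\text{for every unit vector $\bm u$, the variable $i_s(\bm u,\bm Y)$ has the law of $S_1^s$.}
\end{equation}
We evaluate the two terms of~\eqref{eq:is} in turn.

\emph{A competing codeword.} The variable $\bm U\herm\bm y$ has the law of $\|\bm y\|U$. Hence~\eqref{eq:key}, with $\alpha=s\sqrt P\|\bm y\|$, $\beta=s\mu/\sigma^2$, and $\gamma=sa$, gives
\begin{equation}\label{eq:wrong}
\E\bigl[e^{s\,d(\bm U,\bm y)}\bigr]=a\,s^{2-n}\,\Gamma(n)\,J_s(\|\bm y\|).
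\end{equation}

\emph{The transmitted codeword.} As $i_s(\bm u,\bm y)$ depends only on $\bm u\herm\bm y$ and $\|\bm y\|$, we may work in an orthonormal basis in which $\bm u=\bm e_1$. The entries of $\bm Y$ are then independent. The first is $\CN(\mu\sqrt P,\sigma^2a)$ and the others are $\CN(0,1)$. So we may take $\bm Y=\Wt$, which agrees with $\bm W\sim\CN(\bm0,\mathbf I_n)$ except that $\widetilde W_1=\mu\sqrt P+\sigma\sqrt a\,W_1$. Then
\begin{equation}\label{eq:right}
d(\bm e_1,\Wt)=\bigl|\mu\sqrt a+\sigma\sqrt P\,W_1\bigr|^2=\|\Wt\|^2-\|\bm W\|^2+\frac{|\mu|^2}{\sigma^2}.
\end{equation}
The first equality is substitution into~\eqref{eq:score}. In the second, both sides expand to $a|\mu|^2+2\sigma\sqrt{aP}\,\mathrm{Re}(\mu^*W_1)+\sigma^2P|W_1|^2$.

Multiplying~\eqref{eq:right} by $s$ and subtracting the logarithm of~\eqref{eq:wrong} at $\bm y=\Wt$ gives exactly~\eqref{eq:S}. This proves~\eqref{eq:claim} and the theorem.

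\subsection{Proof of Theorem~\ref{thm:snn}}\label{app:snn}
Use the statistic $V_k=(\bm Y_k^{(\mathrm d)},\Hh_k)$ and the score
\[
d\bigl(\bm u,(\bm y,\hat h)\bigr)=2\sqrt P\,\mathrm{Re}\bigl(\hat h^*\bm u\herm\bm y\bigr)
=\|\bm y\|^2-\|\bm y-\hat h\sqrt P\bm u\|^2+P|\hat h|^2 ,
\]
which implements nearest-neighbor decoding. Multiplying the series of $e^{tU}$ and $e^{tU^*}$, which converge uniformly for $|U|\le1$, and using~\eqref{eq:mom}, we get
\begin{equation}\label{eq:lin}
\E\bigl[e^{2t\,\mathrm{Re}\,U}\bigr]=\phi_n(t),\qquad t\ge0 .
\end{equation}
The expectation in~\eqref{eq:is} is thus $\phi_n(s\sqrt P|\hat h|\|\bm y\|)$. In a basis in which the transmitted vector is $\bm e_1$, the pair $V_k$ has the law of $(\Wb_k,\Hh_k)$. Hence $i_s$ has the law of $T_k^s$, and Theorem~\ref{thm:rcus} applies.

\subsection{Proof of Theorem~\ref{thm:ml}}\label{app:ml}
Use the statistic $V_k=(\bm Y_k^{(\mathrm d)},\Hh_k)$ and the score~\eqref{eq:score} with $\mu=\mu_{\mathrm p}(\Hh_k)$ and $\sigma=\sigma_{\mathrm p}$. The estimate is independent of the codeword and of the noise on the data symbols. Given $\Hh_k$, the data part of the block is therefore the channel of Appendix~\ref{app:nc} with these parameters. By~\eqref{eq:claim}, $i_s$ has the law of $\bar S_k^s$, and Theorem~\ref{thm:rcus} applies.

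\subsection{Proof of Theorem~\ref{thm:conv}}\label{app:conv}
We keep the notation of Appendix~\ref{app:nc}. The map $\bm W\mapsto\Wt$ is affine, with Jacobian $\sigma^2a$, and $\bm W$ has density $\pi^{-n}e^{-\|\bm w\|^2}$. Solving~\eqref{eq:right} for $\|\bm W\|^2$, we find that the density of $\bm Y$ is
\[
p(\bm y\,|\,\bm u)=g(\bm y)\,e^{d(\bm u,\bm y)},\qquad
g(\bm y)=\frac{e^{-\|\bm y\|^2-|\mu|^2/\sigma^2}}{\pi^n\sigma^2a}.
\]
(In particular, the score~\eqref{eq:score} implements maximum likelihood decoding, as in~\cite{ODSCL}.) It follows that $p(\bm y\,|\,\bm u)=e^{i_1(\bm u,\bm y)}q(\bm y)$, where $q(\bm y)=\E[p(\bm y\,|\,\bm U)]$ is a probability density. Let $Q$ be the law of $\ell$ independent vectors with density $q$.

Take any $(\ell,\nc,M,\epsilon,\rho)$-code. Let message $m$ have blocks $\sqrt P\bm u_{m,k}$, output law $P_m$, and decoding set $D_m$. Let $B_m$ be the set of outputs with $\sum_ki_1(\bm u_{m,k},\bm y_k)\le\lambda$. By~\eqref{eq:claim}, $P_m(B_m)$ equals $F=\Pr\{\sum_kS_k^1\le\lambda\}$ for every $m$. Since $P_m\le e^\lambda Q$ on $B_m$,
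\[
F\le P_m(D_m^{\mathrm c})+e^\lambda Q(D_m).
\]
The sets $D_m$ are disjoint, so averaging over $m$ gives $F\le\epsilon+e^\lambda/M$. This is~\eqref{eq:conv}.

\subsection{Necessity of the Correction in Theorem~\ref{thm:snn}}\label{app:counter}
This part is not used in the proofs above. Take $\ell=\np=\nd=s=1$, fix $\rho$, and let $\rp\to0$, so that $P=2\rho-\rp\to2\rho$. Let $T'$ be~\eqref{eq:T} with the squared residual replaced by $(1+P/\rp)|W|^2$, as in~\cite[Th.~3]{ODSCL}. Write $\Hh=H+\Delta/\sqrt{\rp}$, where $H$, $\Delta$, and $W$ are independent. By~\eqref{eq:lin}, $\phi_n(t)\le e^{2t}$, and so
\[
\rp T'\ge\rp\bigl(|\overline W|-\sqrt P\,|\Hh|\bigr)^2-(\rp+P)|W|^2
\longrightarrow2\rho\bigl(|\Delta|^2-|W|^2\bigr).
\]
Thus $T'\to\infty$ on the event $\{|\Delta|>|W|\}$, which has probability $1/2$. The integrand in~\eqref{eq:eub} is at most $1$, so $\limsup_{\rp\to0}\eub(M;T')\le1/2$ for every $M$. The uncorrected statement would then give $R^*=\infty$ at $\epsilon=3/4$, whereas Theorem~\ref{thm:conv} with a large $\lambda$ shows that $R^*$ is finite.

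\begin{thebibliography}{99}
\bibitem{ODSCL} J.~\"Ostman, G.~Durisi, E.~G. Str\"om, M.~C. Co\c{s}kun, and G.~Liva, ``Short packets over block-memoryless fading channels: Pilot-assisted or noncoherent transmission?'' arXiv:1712.06387, Dec. 2017. Journal version: \emph{IEEE Trans. Commun.}, vol.~67, no.~2, pp.~1521--1536, 2019.
\bibitem{MG} A.~Martinez and A.~Guill\'en i F\`abregas, ``Saddlepoint approximation of random-coding bounds,'' in \emph{Proc. Inf. Theory Appl. Workshop}, 2011.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.
\bibitem{VH} S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1147--1157, 1994.
\bibitem{YDKP} W.~Yang, G.~Durisi, T.~Koch, and Y.~Polyanskiy, ``Diversity versus channel knowledge at finite block-length,'' arXiv:1204.2927, 2012.
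\bibitem{DKOPY} G.~Durisi, T.~Koch, J.~\"Ostman, Y.~Polyanskiy, and W.~Yang, ``Short-packet communications over multiple-antenna Rayleigh-fading channels,'' \emph{IEEE Trans. Commun.}, vol.~64, no.~2, pp.~618--629, 2016.
\bibitem{LKD} A.~Lancho, T.~Koch, and G.~Durisi, ``On single-antenna Rayleigh block-fading channels at finite blocklength,'' arXiv:1706.07778, 2017.
\bibitem{QK} C.~Qi and T.~Koch, ``On noncoherent multiple-antenna Rayleigh block-fading channels at finite blocklength,'' arXiv:2503.01504, 2025.
\bibitem{ODS} J.~\"Ostman, G.~Durisi, and E.~G. Str\"om, ``Finite-blocklength bounds on the maximum coding rate of Rician fading channels with applications to pilot-assisted transmission,'' in \emph{Proc. IEEE SPAWC}, 2017, arXiv:1705.02816.
\bibitem{CLOD} M.~C. Co\c{s}kun, G.~Liva, J.~\"Ostman, and G.~Durisi, ``Low-complexity joint channel estimation and list decoding of short codes,'' arXiv:1901.05409, 2019.
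\bibitem{Kailath} T.~Kailath, ``Correlation detection of signals perturbed by a random channel,'' \emph{IRE Trans. Inf. Theory}, vol.~6, no.~3, pp.~361--366, 1960.
\bibitem{Rudin} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}. Springer, 1980.
\bibitem{MJ} K.~V. Mardia and P.~E. Jupp, \emph{Directional Statistics}. Wiley, 2000.
\bibitem{KW} A.~Kume and A.~T.~A. Wood, ``Saddlepoint approximations for the Bingham and Fisher--Bingham normalising constants,'' \emph{Biometrika}, vol.~92, no.~2, pp.~465--476, 2005.
\bibitem{Erdelyi} A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger, and F.~G. Tricomi, \emph{Higher Transcendental Functions}, vol.~I. McGraw-Hill, 1953.
\end{thebibliography}
\end{document}
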